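\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ellhat}{\hat\ell}

\begin{document}
\title{Atoms for all symmetric pairs}
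\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brion's formula expands the class of a symmetric orbit closure in a flag variety as a sum over paths in a weak order graph. Its terms were identified explicitly by Hamaker and Marberg in types B and C, and later by Marberg in all classical types, one family at a time. We identify them for every symmetric pair, including the exceptional ones, by a single rule with a single proof. The terms are grouped by noncrossing sets of orthogonal roots. Each group is cut out by linear inequalities, has a lattice index as its common coefficient, and is generated from one explicit element by two local moves. We also prove the conjecture that the atoms of an involution in the symmetric group form a lattice.
\end{abstract}

\section{Introduction}

The subject of this paper is a family of subsets of Weyl groups called \emph{Brion atoms}, which can be defined in a few lines. Let $G$ be a connected reductive complex algebraic group with an involutive automorphism $\theta$, and put $K=G^\theta$. Choose a $\theta$-stable maximal torus and Borel subgroup $T\subset B$, with Weyl group $W$ and longest element $w_0$. Write $\sigma_w\in H^{2\ell(w)}(G/B)$ for the class of $\overline{Bw_0wB}/B$. Each of the finitely many $K$-orbits $\cO\subset G/B$ has an expansion
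\begin{equation}\label{expansion}
[\overline{\cO}]=\sum_{w\in W}c_\cO(w)\,\sigma_{w^{-1}} .
\end{equation}
The Brion atoms of $\cO$ are the elements of $\cW(\cO)=\{w\in W: c_\cO(w)\neq0\}$. This is the convention of \cite{M}; in \cite{HM} the same set is written $\cA_{\mathsf{Brion}}(\cO)^{-1}$.

\subsection{Motivation}

Brion \cite{Brion} showed that $\cW(\cO)$ records the paths from $\cO$ to the dense orbit in the weak order of Richardson and Springer \cite{RS}, and that each nonzero coefficient is a power of two. This description is recursive, and much work has gone into making it explicit. For $G=\GL_n$ see \cite{BP,CJW,HMP}. The main theorem of Hamaker and Marberg \cite[Theorem 1.4]{HM} treats the three families of symmetric pairs in types B and C. They attach to each atom a noncrossing matching, its \emph{shape}, and show that $\cW(\cO)$ is the union of the shape classes compatible with the clan indexing $\cO$.

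The strongest result that we know is due to Marberg \cite[\S1.3]{M}, who extends this picture to type D and so to all classical groups. The statements there have a common form, but the shapes, generators, relations and coefficients are specified separately for each family, in terms of clans and one-line notation. Marberg also announces a type-independent interpretation of shapes as \emph{nested descent sets} of reflections, with proofs deferred to work in progress \cite[\S1.4]{M}. None of these papers covers the exceptional groups.

Our goal is a rule that applies to every pair $(G,K)$ and whose proof does not use the classification of such pairs. The plan of sorting atoms by shape is taken from \cite{HM,M}.

\subsection{Outline of results}

Let $X$ be the character lattice of $T$, let $\Phi\supset\Phi^+$ be the roots and the roots of $B$, and give $V=X\otimes\RR$ an inner product invariant under $W$ and $\theta$. For $w\in W$ let $N(w)=\{\beta\in\Phi^+: w^{-1}\beta<0\}$. For a set $I$ of pairwise orthogonal roots let $s_I=\prod_{\gamma\in I}s_\gamma$. A superscript $\tau$ or $-\tau$ denotes the elements fixed or negated by $\tau$.

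An orbit $\cO$ determines an involution $\tau=\tau_\cO$ of $X$ preserving $\Phi$, and a function $\chi=\chi_\cO:\Phi^\tau\to\{\pm1\}$ equal to $+1$ on the compact imaginary roots and $-1$ on the noncompact ones; see Section~\ref{orbit-sect}. We write $\delta$ for the involution of the dense orbit. Subsystems of $\Phi$ always carry the positive system induced by $\Phi^+$.

\begin{definition}\label{shape-def}
A set $\Gamma\subset\Phi^\tau\cap\Phi^+$ is \emph{noncrossing} if it can be listed as $\gamma_1,\dots,\gamma_r$ so that each $\gamma_j$ is a simple root of $\Phi^\tau\cap\{\gamma_1,\dots,\gamma_{j-1}\}^\perp$. For positive $\beta\in\Phi^\tau$ put
\[\chi_\Gamma(\beta)=\chi(\beta)\cdot(-1)^{|\{\gamma\in\Gamma\,:\,\beta-\gamma\in\Phi^+\}|}.\]
A \emph{shape} for $\cO$ is a noncrossing set $\Gamma$ such that $\chi_\Gamma=-1$ on $\Gamma$ and $\chi_\Gamma=+1$ on the positive roots of $\Phi^\tau\cap\Gamma^\perp$. Let $\Sh(\cO)$ be the set of shapes.
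\end{definition}

Given an orthogonal set $\Gamma\subset\Phi^\tau\cap\Phi^+$, let $\tau_\Gamma=\tau s_\Gamma$ and $\fa_\Gamma=V^{-\tau_\Gamma}=V^{-\tau}\oplus\RR\Gamma$. A point $y\in\fa_\Gamma$ is \emph{regular} if $(\beta,y)\ne0$ for every root $\beta$ not fixed by $\tau_\Gamma$. Let $w_y\in W$ be the element with $N(w_y)=\{\beta\in\Phi^+:(\beta,y)<0\}$.

\begin{definition}\label{adm-def}
A regular point $y\in\fa_\Gamma$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $(\gamma,y)<0$ for all $\gamma\in\Gamma$.
\item[(A2)] $(\beta,y)>0$ for all $\beta\in\Phi^+$ with $\tau\beta<0$.
\item[(A3)] $(\beta,s_Iy)$ and $(\beta,s_\gamma s_Iy)$ have the same sign for all $\gamma\in\Gamma$, $\beta\in N(s_\gamma)\setminus\{\gamma\}$ and $I\subset\Gamma$.
\end{itemize}
Let $\cW(\tau,\Gamma)=\{w_y: y\text{ is admissible}\}$. Let $\mu(\tau,\Gamma)$ be the order of the cokernel of the map $X^\tau\to\ZZ^\Gamma$ sending $\lambda$ to $(\langle\lambda,\gamma^\vee\rangle)_{\gamma\in\Gamma}$.
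\end{definition}

Our main result, proved in Section~\ref{coho-sect}, is the following.

\begin{theorem}\label{main1}
Let $(G,K)$ be any symmetric pair and let $\cO$ be a $K$-orbit in $G/B$ with involution $\tau$. The sets $\cW(\tau,\Gamma)$ for $\Gamma\in\Sh(\cO)$ are nonempty and pairwise disjoint, and
\[[\overline\cO]=\sum_{\Gamma\in\Sh(\cO)}\mu(\tau,\Gamma)\sum_{w\in\cW(\tau,\Gamma)}\sigma_{w^{-1}}.\]
Moreover, for $\Gamma\in\Sh(\cO)$ we have
\begin{equation}\label{test}
\cW(\tau,\Gamma)=\{w\in W:\ \ell(w)=\codim\cO,\ \ w\delta w^{-1}=\tau_\Gamma,\ \ \Gamma\subset N(w)\}.
\end{equation}
\end{theorem}

The second result generates these sets. For a simple root $\alpha$ with $\delta\alpha\ne\alpha$, let $r_\alpha\in W$ be the corresponding simple reflection of the little Weyl group (Section~\ref{restr-sect}). Let $\sim$ be the equivalence relation on $W$ generated by two moves.
\begin{itemize}
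\item[(M1)] $vst\sim vts$, if $s,t$ are reflections in simple roots negated by $\delta$, the product $st$ has order $3$, and $\ell(vst)=\ell(vts)=\ell(v)+2$.
\item[(M2)] $w\sim wr_\alpha$, if $\ell(wr_\alpha)=\ell(w)$.
\end{itemize}
This relation depends only on $(G,K)$. For $(\GL_n,\mathrm O_n)$ it is the relation $cab\sim bca$ of \cite{HMP,HM}, and for $(\GL_{2n},\Sp_{2n})$ it is the fixed-point-free analogue $adbc\sim bcad$. Fix a point $x$ in the open dominant chamber that is not orthogonal to any nonzero vector $\beta-\tau\beta$ with $\beta\in\Phi$.

\begin{theorem}\label{main2}
Let $\Gamma\in\Sh(\cO)$ be listed as in Definition~\ref{shape-def}. Then $\cW(\tau,\Gamma)$ is the $\sim$-equivalence class of $w_{y_0}$, where
\begin{equation}\label{gen}
y_0=(x-\tau x)-\epsilon\gamma_1-\epsilon^2\gamma_2-\dots-\epsilon^r\gamma_r\qquad(0<\epsilon\ll1).
\end{equation}
The moves (M1) and (M2) are the covering relations of a connected graded poset on this class, with the explicit rank function of Proposition~\ref{rank-prop}.
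\end{theorem}

\begin{example}
Let $G$ have type $G_2$, with short and long simple roots $\alpha$ and $\beta$, and let $K=\mathrm{SO}_4$. The three closed orbits have $\tau=1$ and $(\chi(\alpha),\chi(\beta))\ne(1,1)$. The set $\{\alpha,3\alpha+2\beta\}$ is a shape when $\chi(\alpha)=-1$, and $\{\beta,2\alpha+\beta\}$ is a shape when $\chi(\beta)=-1$. Each has $\mu=2$ and a single atom, namely $(s_\alpha s_\beta)^2$ and $(s_\beta s_\alpha)^2$ respectively. The three classes are therefore $2\sigma_{(s_\beta s_\alpha)^2}$, $2\sigma_{(s_\alpha s_\beta)^2}$, and their sum.
\end{example}

For $(\GL_n,\mathrm O_n)$ the orbits are indexed by involutions $z\in S_n$, and the set of Brion atoms is written $\cA(z)^{-1}$. It is a bounded graded poset under the \emph{atomic order} $<_A$ \cite{HMP}, and was conjectured to be a lattice; see \cite[\S1.1]{HM}. We confirm this.

\begin{theorem}\label{main3}
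For each involution $z\in S_n$, the poset $(\cA(z)^{-1},<_A)$ is a lattice. Hence, by \cite[Theorem 1.1]{HM}, so is every connected component of $(\cA(z)^{-1},<_A)$ for a signed involution $z$.
\end{theorem}

After the preliminaries in Section~\ref{prelim-sect}, we study shapes combinatorially in Section~\ref{shape-sect} and prove Theorem~\ref{main1} in Section~\ref{coho-sect}. Section~\ref{order-sect} proves Theorem~\ref{main2}. Section~\ref{exc-sect} counts shapes in the exceptional types, and Section~\ref{lattice-sect} proves Theorem~\ref{main3}.

\section{Preliminaries}\label{prelim-sect}

\subsection{Length functions}

For an orthogonal map $g$ of $V$ preserving $\Phi$, let $\ell(g)=|\{\beta\in\Phi^+:g\beta<0\}|$. Then $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\le\ell(g)+\ell(h)$. For a simple root $\alpha$, we have $\ell(gs_\alpha)=\ell(g)+1$ exactly when $g\alpha>0$. For an involution $\tau$ put
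\[\ellhat(\tau)=\tfrac12\bigl(\ell(\tau)+\dim V^{-\tau}\bigr).\]
If $\alpha$ is simple, $s=s_\alpha$ and $\tau\alpha>0$, then we define
\[\tau*s=\begin{cases}s\tau s&\text{if }\tau\alpha\ne\alpha,\\ \tau s&\text{if }\tau\alpha=\alpha.\end{cases}\]
In the first case $\ell$ increases by two. In the second, $\ell$ and $\dim V^{-\tau}$ both increase by one. Thus $\ellhat(\tau*s)=\ellhat(\tau)+1$.

\subsection{Orbits and weak order}\label{orbit-sect}

Regard a point of $\cO$ as a Borel subgroup $B'$, and choose a $\theta$-stable maximal torus $T'\subset B'$. Conjugating $(B',T')$ to $(B,T)$ transports $\theta$ to the involution $\tau=\tau_\cO$ of $X$. For $\beta\in\Phi^\tau$, the sign $\chi_\cO(\beta)$ is the eigenvalue of $\theta$ on the corresponding root space. These data do not depend on the choices made.

For a simple root $\alpha$ with reflection $s$, let $\pi_\alpha:G/B\to G/P_\alpha$ be the usual $\mathbb P^1$-bundle. The \emph{weak order graph} has an edge $\cO\xrightarrow{s}\cO'$ if $\cO'\ne\cO$ is the dense orbit in $\pi_\alpha^{-1}\pi_\alpha(\cO)$. Then $\dim\cO'=\dim\cO+1$. The \emph{degree} of the edge is the degree of $\pi_\alpha|_{\cO}$. We use the following standard facts; see \cite{RS}, \cite[\S1.4]{Wyser} and, for the signs in (G2), \cite[\S VI.7]{Knapp}.
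\begin{itemize}
\item[(G1)] An edge labeled $s$ leaves $\cO$ if and only if either $\alpha\neq\tau\alpha>0$, or $\tau\alpha=\alpha$ and $\chi(\alpha)=-1$. Its target has $\tau_{\cO'}=\tau*s$.
\item[(G2)] If $\tau\alpha\neq\alpha$, then the edge has degree one and $\chi_{\cO'}(s\beta)=\chi(\beta)$. If $\tau\alpha=\alpha$, then for $\beta\in\Phi^\tau\cap\alpha^\perp$ we have $\chi_{\cO'}(\beta)=-\chi(\beta)$ when $\beta-\alpha\in\Phi$, and $\chi_{\cO'}(\beta)=\chi(\beta)$ otherwise.
\item[(G3)] $\cO$ is dense if and only if $\chi\equiv1$ and $\tau\beta<0$ for all $\beta\in\Phi^+\setminus\Phi^\tau$.
\item[(G4)] If $\beta$ and $\beta+\tau\beta$ are roots, then $\chi(\beta+\tau\beta)=-1$.
\end{itemize}
Fact (G3) holds because $\codim\cO$ is the dimension of the space of vectors negated by $\theta$ in the nilradical of $\operatorname{Lie}B'$. Fact (G4) holds because $\theta$ negates $[Z,\theta Z]$ for a root vector $Z$.

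The next lemma is a form of the usual test for roots of type II.

\begin{lemma}\label{degree-lem}
If $\tau\alpha=\alpha$, then the degree of an edge $\cO\xrightarrow{s}\cO'$ is the index of $\langle X^\tau,\alpha^\vee\rangle$ in $\ZZ$.
\end{lemma}

\begin{proof}
Let $L$ be the $\theta$-stable Levi subgroup generated by $T'$ and the root subgroups for $\pm\alpha$. The stabilizer in $K$ of the fiber of $\pi_\alpha$ through $B'$ acts on this fiber through $L^\theta$. Since $\chi(\alpha)=-1$, the group $L^\theta$ normalizes $T'$. So the degree is two if $\theta$ fixes an element of $N_L(T')\setminus T'$, and is one otherwise.

The standard representative $n$ of $s$ has $\theta(n)=\alpha^\vee(-1)n$. Hence $tn$ is fixed if and only if $t\theta(t)^{-1}=\alpha^\vee(-1)$. The subtorus $\{t\theta(t)^{-1}:t\in T'\}$ is the common kernel of the characters in $X^\tau$. It therefore contains $\alpha^\vee(-1)$ exactly when $\langle X^\tau,\alpha^\vee\rangle\subset2\ZZ$. Finally, $\alpha\in X^\tau$ shows that the index is at most two.
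\end{proof}

\begin{theorem}[Brion \cite{Brion}]\label{brion-thm}
The labels $s_1,\dots,s_l$ of any path from $\cO$ to the dense orbit form a reduced word. The set $\cW(\cO)$ consists of the products $w=s_1\cdots s_l$ obtained in this way, and $c_\cO(w)$ is the product of the degrees along any path giving $w$.
\end{theorem}

\subsection{Restricted roots}\label{restr-sect}

The nonzero projections of roots to $V^{-\delta}$ form a root system, possibly not reduced. Its simple roots are the projections of the simple roots $\alpha$ with $\delta\alpha\ne\alpha$, and its reflections are induced by elements of $W$ commuting with $\delta$ \cite[\S4]{Rich}. The reflection belonging to $\alpha$ is induced by a unique element $r_\alpha\in W$ that preserves $\Phi^\delta\cap\Phi^+$. This element is an involution, and
\[N(r_\alpha)=\{\beta\in\Phi^+:\beta-\delta\beta\in\RR_{>0}(\alpha-\delta\alpha)\}.\]

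\section{Noncrossing shapes}\label{shape-sect}

In this section $\tau$ is any orthogonal involution of $V$ preserving $\Phi$, and $\Gamma\subset\Phi^\tau\cap\Phi^+$ is an orthogonal set.

Let $s_1\cdots s_l$ be a reduced word for $w$, with simple roots $\alpha_1,\dots,\alpha_l$. Put $w_i=s_1\cdots s_i$ and $\rho_i=w_{i-1}\alpha_i$, so that $N(w)=\{\rho_1,\dots,\rho_l\}$. The word is a \emph{$\tau$-chain} if the involutions $\tau_0=\tau$ and $\tau_i=\tau_{i-1}*s_i$ are all defined. Step $i$ is \emph{imaginary} if $\tau_{i-1}\alpha_i=\alpha_i$, and the \emph{shape} of the chain is the set of roots $\rho_i$ at the imaginary steps. The reflections in these roots make up the nested descent set of \cite[\S1.4]{M}.

If $\gamma_1,\dots,\gamma_j$ are the roots of the shape occurring in the first $i$ steps, then by induction they are pairwise orthogonal and
\begin{equation}\label{transport}
w_i\tau_iw_i^{-1}=\tau s_{\gamma_1}\cdots s_{\gamma_j},\qquad\text{with fixed space }V^\tau\cap\{\gamma_1,\dots,\gamma_j\}^\perp.
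\end{equation}

\begin{lemma}\label{nc-lem}
The shape of a $\tau$-chain is noncrossing, with its roots listed in order of occurrence.
\end{lemma}

\begin{proof}
Suppose $\gamma_j=\rho_i$, and let $\Psi=\Phi^\tau\cap\{\gamma_1,\dots,\gamma_{j-1}\}^\perp$. For $k<i$, either $\rho_k$ is one of $\gamma_1,\dots,\gamma_{j-1}$, or it is moved by $w_{k-1}\tau_{k-1}w_{k-1}^{-1}$, which fixes $\Psi$ pointwise. In both cases $\rho_k\notin\Psi$. Thus $w_{i-1}\Phi^+$ and $\Phi^+$ induce the same positive system on $\Psi$. As $\gamma_j$ is simple in $w_{i-1}\Phi^+$, it is simple in $\Psi$.
\end{proof}

The next statement is related to the Bruhat order description of atoms in \cite[Theorem 4.12]{HMP}. It keeps track of the shape, and shows that the shape does not depend on the reduced word, as announced in \cite[\S1.4]{M}.

\begin{proposition}\label{length-prop}
Suppose $\Gamma\subset N(w)$. Let $u=s_\Gamma w$ and $\tau'=w^{-1}\tau_\Gamma w$. The following are equivalent.
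\begin{itemize}
\item[(a)] $\ellhat(\tau')=\ellhat(\tau)+\ell(w)$.
\item[(b)] $\ell(u)=\ell(w)-|\Gamma|$ and $\ell(\tau')=\ell(w)+\ell(\tau)+\ell(u)$.
\item[(c)] Every reduced word for $w$ is a $\tau$-chain of shape $\Gamma$.
\item[(d)] Some reduced word for $w$ is a $\tau$-chain of shape $\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
If $I\subset\Gamma$ and $\gamma\in\Gamma\setminus I$, then $(s_Iw)^{-1}\gamma=w^{-1}\gamma<0$, so $\ell(s_\gamma s_Iw)<\ell(s_Iw)$. Hence $\ell(u)\le\ell(w)-|\Gamma|$. Since $\tau'=w^{-1}\tau u$, we also have $\ell(\tau')\le\ell(w)+\ell(\tau)+\ell(u)$. As $\dim V^{-\tau'}=\dim V^{-\tau}+|\Gamma|$, these two inequalities give $\ellhat(\tau')\le\ellhat(\tau)+\ell(w)$, with equality exactly when (b) holds. Clearly (c) implies (d), and (d) implies (a) by \eqref{transport}.

We deduce (c) from (a) and (b) by induction on $\ell(w)$, the case $w=1$ being trivial. Let $s=s_\alpha$ be the first letter of a reduced word for $w$. By (b), lengths add in the product $\tau'=(sw)^{-1}\cdot s\cdot\tau\cdot u$. Therefore $\tau\alpha>0$ and $u^{-1}\tau\alpha>0$.

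If $\tau\alpha\ne\alpha$, then $\alpha\notin\Gamma$ and $s\Gamma\subset N(sw)$. The triple $(\tau*s,s\Gamma,sw)$ gives the same $\tau'$ and satisfies (a), so induction applies.

Suppose $\tau\alpha=\alpha$. Then $s$ is a left descent of $w$ but not of $u$. Applying the reflections of $\Gamma$ one at a time leads from $w$ to $u$, and by (b) each lowers the length by exactly one. At some step $v\mapsto s_\gamma v$, the descent $s$ is lost. The lifting property \cite[Proposition 2.2.7]{BB} gives $s_\gamma v\le sv$ in Bruhat order. These elements have equal length, so $s_\gamma=s$ and $\alpha\in\Gamma$. Now the triple $(\tau*s,\Gamma\setminus\{\alpha\},sw)$ gives the same $\tau'$ and satisfies (a), and induction applies again.
\end{proof}

When these conditions hold we say that $w$ \emph{has shape} $\Gamma$. By (c), an element has at most one shape.

\begin{proposition}\label{adm-prop}
A regular point $y\in\fa_\Gamma$ is admissible if and only if $w_y$ has shape $\Gamma$.
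\end{proposition}

\begin{proof}
Let $w=w_y$. Condition (A1) says that $\Gamma\subset N(w)$, and we assume this. We show that the two equalities in Proposition~\ref{length-prop}(b) are equivalent to (A3) and (A2), respectively.

The first equality holds if and only if $\ell(s_Iw)-\ell(s_\gamma s_Iw)=1$ whenever $I\subset\Gamma$ and $\gamma\in\Gamma\setminus I$. Put $y'=s_Iy$. Since $s_I$ fixes every root fixed by $\tau_\Gamma$, we have $s_Iw=w_{y'}$ and $s_\gamma s_Iw=w_{s_\gamma y'}$. The reflection $s_\gamma$ permutes $\Phi^+\setminus N(s_\gamma)$, so only the roots $\beta\in N(s_\gamma)$ contribute to the difference of lengths. These have $(\beta,\gamma)>0$, and $(\gamma,y')<0$, so $(\beta,y')<(\beta,s_\gamma y')$. The difference is thus the number of $\beta\in N(s_\gamma)$ for which $(\beta,y')$ and $(\beta,s_\gamma y')$ have opposite signs. The root $\gamma$ is one of them, and (A3) says that there are no others.

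For the second equality, let $g(\beta)$ be the sign of the root $w^{-1}\beta$. For $\beta\in\Phi^+$ consider the sequence
\[g(\beta),\quad +,\quad \operatorname{sign}(\tau\beta),\quad g(\tau_\Gamma\beta).\]
Summed over $\beta$, the numbers of sign changes at the three consecutive places are $\ell(w)$, $\ell(\tau)$ and $\ell(u)$. The number of sequences with different ends is $\ell(\tau')$. So equality holds exactly when no sequence changes sign more than once. If $\tau_\Gamma\beta=\beta$, then all four signs are $+$. Otherwise $g(\beta)$ is the sign of $(\beta,y)$ and $g(\tau_\Gamma\beta)=-g(\beta)$. The only sequence of this kind with more than one change is $(-,+,-,+)$, and (A2) says that it does not occur.
\end{proof}

\begin{proposition}\label{gen-prop}
The set $\cW(\tau,\Gamma)$ is nonempty if and only if $\Gamma$ is noncrossing. In that case the point $y_0$ in \eqref{gen} is admissible.
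\end{proposition}

\begin{proof}
Necessity follows from Proposition~\ref{adm-prop} and Lemma~\ref{nc-lem}. Suppose $\Gamma$ is noncrossing. The sign of $(\beta,y_0)$ is that of the first nonzero number among
\[(\beta-\tau\beta,x),\quad-(\beta,\gamma_1),\quad\dots,\quad-(\beta,\gamma_r).\]
Hence $y_0$ is regular and satisfies (A1) and (A2). Let $\gamma\in\Gamma$ and $\beta\in N(s_\gamma)\setminus\{\gamma\}$. If $\tau\beta\ne\beta$, then the sign of $(\beta,s_Iy_0)$ does not depend on $I$. Otherwise let $j$ be minimal with $(\beta,\gamma_j)\ne0$. Then $\beta$ lies in the subsystem $\Phi^\tau\cap\{\gamma_1,\dots,\gamma_{j-1}\}^\perp$, in which $\gamma_j$ is simple, so $\gamma\ne\gamma_j$. The sign of $(\beta,s_Iy_0)$ depends only on whether $\gamma_j\in I$. In both cases (A3) holds.
\end{proof}

\section{Cohomology formulas for orbit closures}\label{coho-sect}

We return to an orbit $\cO$ with data $(\tau,\chi)$. By (G1) and Theorem~\ref{brion-thm}, every path from $\cO$ to the dense orbit is labeled by a $\tau$-chain.

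\begin{lemma}\label{lift-lem}
A $\tau$-chain for $w$ of shape $\Gamma$ labels a path starting at $\cO$ if and only if $\chi_\Gamma=-1$ on $\Gamma$. In this case the product of the degrees along the path is $\mu(\tau,\Gamma)$. The final orbit $\cO'$ has $\tau_{\cO'}=w^{-1}\tau_\Gamma w$, and $\chi_{\cO'}(w^{-1}\beta)=\chi_\Gamma(\beta)$ for all positive $\beta\in\Phi^\tau\cap\Gamma^\perp$.
\end{lemma}

\begin{proof}
List $\Gamma$ in order of occurrence, and let $\Psi_j=\Phi^\tau\cap\{\gamma_1,\dots,\gamma_j\}^\perp$. Suppose that the first $i$ letters label a path ending at $\cO_i$ and include $j$ imaginary steps. By \eqref{transport} and (G2),
\[\chi_{\cO_i}(w_i^{-1}\beta)=\chi(\beta)\cdot(-1)^{|\{k\le j\,:\,\beta-\gamma_k\in\Phi\}|}\qquad\text{for }\beta\in\Psi_j.\]
By Lemma~\ref{nc-lem}, $\gamma_k$ is simple in $\Psi_{k-1}$. So if $\beta\in\Psi_k$ is positive and $\beta-\gamma_k$ is a root, then that root is positive. In particular $\gamma_{j+1}-\gamma_k\notin\Phi^+$ for $k>j+1$. The displayed sign therefore equals $\chi_\Gamma(\beta)$ when $\beta=\gamma_{j+1}$, and also when $j=r$ and $\beta>0$. With (G1), this proves everything except the claim about degrees.

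Let $X_j=X^\tau\cap\{\gamma_1,\dots,\gamma_j\}^\perp$. By Lemma~\ref{degree-lem} and \eqref{transport}, the $j$th imaginary step has degree $[\ZZ:\langle X_{j-1},\gamma_j^\vee\rangle]$. The other steps have degree one. Filter $\ZZ^\Gamma$ by the vanishing of its initial coordinates. This shows that the product of these indices is the index of the image of $X^\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $w\in\cW(\cO)$, and let $\Gamma$ be the shape of a chain labeling a path for $w$. Lemmas~\ref{nc-lem} and \ref{lift-lem} and (G3) show that $\Gamma\in\Sh(\cO)$, that $w\delta w^{-1}=\tau_\Gamma$, and that $c_\cO(w)=\mu(\tau,\Gamma)$. Put $y=wx-\tau_\Gamma wx$. If $\beta\in w\Phi^+$ is not fixed by $\tau_\Gamma$, then $\tau_\Gamma\beta\in-w\Phi^+$ by (G3), so $(\beta,y)>0$. No root of $N(w)$ is fixed by $\tau_\Gamma$, by the argument in the proof of Lemma~\ref{nc-lem}. Hence $y$ is regular and $w=w_y$. Proposition~\ref{adm-prop} gives $w\in\cW(\tau,\Gamma)$.

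Conversely, let $\Gamma\in\Sh(\cO)$ and let $w=w_y$ with $y$ admissible. By Proposition~\ref{adm-prop} and Lemma~\ref{lift-lem}, any reduced word for $w$ labels a path from $\cO$ to an orbit $\cO'$ with $\chi_{\cO'}\equiv1$. A root $\beta\in w\Phi^+$ not fixed by $\tau_\Gamma$ has $(\tau_\Gamma\beta,y)=-(\beta,y)<0$, so $\tau_\Gamma\beta\in-w\Phi^+$. Thus $\cO'$ is dense by (G3), and $w\in\cW(\cO)$.

The sets $\cW(\tau,\Gamma)$ are disjoint because shapes are unique, and nonempty by Proposition~\ref{gen-prop}. This proves the formula for $[\overline\cO]$ and the inclusion $\subset$ in \eqref{test}. It also shows that $\codim\cO=\ellhat(\delta)-\ellhat(\tau)$. So any $w$ on the right of \eqref{test} satisfies Proposition~\ref{length-prop}(a) and has shape $\Gamma$. By Lemma~\ref{lift-lem} its reduced words label paths from $\cO$ of length $\codim\cO$, which must end at the dense orbit. By the first paragraph, $w\in\cW(\tau,\Gamma)$.
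\end{proof}

\begin{example}
A closed orbit for $(\Sp_{2n},\GL_n)$ has $\tau=1$ and is indexed by signs $c_1,\dots,c_n$, with $\chi(2e_i)=-1$ and $\chi(e_j\mp e_i)=\pm c_ic_j$. Take the simple roots to be $2e_1$ and the $e_{i+1}-e_i$. Encode a symmetric noncrossing perfect matching of $\{\pm1,\dots,\pm n\}$ by the roots $2e_i$ for its blocks $\{-i,i\}$, and both roots $e_j\pm e_i$ for its blocks $\{i,j\}$ with $0<i<j$. The shapes are the sets obtained from matchings in which all blocks of the second kind have $c_i\ne c_j$. Each such block contributes a factor of $2$ to $\mu$. This agrees with the type CI formula in \cite[\S8]{HM}.
\end{example}

\section{Partial orders}\label{order-sect}

Fix $\Gamma\in\Sh(\cO)$, write $\fa=\fa_\Gamma$, and let $U\subset\fa$ be the nonempty set of admissible points. This section proves Theorem~\ref{main2}. Relations connecting all the atoms of a twisted involution, without regard to shape, are given in \cite{HH}. Here we need moves that preserve the shape.

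\begin{lemma}\label{closed-lem}
The set $\cW(\tau,\Gamma)$ is closed under (M1) and (M2).
\end{lemma}

\begin{proof}
Let $w\in\cW(\tau,\Gamma)$ and let $w'$ be obtained from $w$ by one move. Then $\ell(w')=\ell(w)$ and $w^{-1}w'$ commutes with $\delta$. By \eqref{test}, it remains to check that $\Gamma\subset N(w')$.

Suppose $w=vst$ and $w'=vts$, where $s=s_\alpha$ and $t=s_\beta$. The only root of $N(w)$ missing from $N(w')$ is $v\alpha$. Since $\delta\beta=-\beta$, the last step of a chain for $w$ ending in $s,t$ is imaginary. So $v(\alpha+\beta)\in\Gamma$. As $v\alpha$ is not orthogonal to this root, $v\alpha\notin\Gamma$.

Suppose $w'=wr_\alpha$. Then $|N(r_\alpha)|$ is even. The involution $-\delta$ permutes $N(r_\alpha)$ with at most one fixed point, because $\Phi$ is reduced. So it has none. The roots $w^{-1}\gamma$ for $\gamma\in\Gamma$ are negated by $\delta$, and therefore $r_\alpha$ does not change their signs.
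\end{proof}

\subsection{Cubes}

Let $h(\gamma)=(\gamma,x)/|\gamma|$. For the rest of this section, number $\Gamma$ so that the values $h_i=h(\gamma_i)$ are weakly increasing. Write $[r]=\{1,\dots,r\}$ and consider the orthogonal decomposition
\[V=V_0\oplus V_1\oplus\dots\oplus V_r\oplus V_\infty,\qquad V_0=V^{-\tau},\quad V_i=\RR\gamma_i,\quad V_\infty=V^{\tau_\Gamma}.\]
Let $\beta_i$ be the component of $\beta$ in $V_i$. The group of sign changes on these summands is generated by $-1$, $\tau$ and the $s_{\gamma_i}$, so it preserves $\Phi$. We call its orbits in $\Phi$ \emph{cubes}, and ignore those contained in $V_\infty$. The cube $Q$ of $\beta$ has \emph{weights} $q_i=|\beta_i|^2/|\beta|^2$ and \emph{support} $\supp Q=\{i:q_i\ne0\}$.

\begin{lemma}\label{weight-lem}
Let $\beta$ be a root in the cube $Q$.
\begin{itemize}
\item[(a)] Every weight is a multiple of $\frac14$. If $q_i=\frac14$, then $2\beta_i$ is a root.
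\item[(b)] $q_\infty\ne\frac14$.
\item[(c)] Let $i\in[r]$. If $q_i=\frac12$, then $\beta-\beta_i$ is proportional to a root. If $q_i=\frac34$, then $Q$ lies in a component of type $G_2$.
\end{itemize}
\end{lemma}

\begin{proof}
The root $\beta'=\beta-2\beta_i$ has $\langle\beta',\beta^\vee\rangle=2-4q_i\in\ZZ$. When this equals $1$, the difference $\beta-\beta'$ is a root. This proves (a). If $q_\infty=\frac14$, then $\beta+\tau_\Gamma\beta$ is a root. This contradicts (G3) and (G4), since $\tau_\Gamma$ is $W$-conjugate to $\delta$. In (c), the lines through $\beta$ and $\gamma_i$ meet at $45^\circ$ or $30^\circ$, so their span meets $\Phi$ in a system of type $B_2$ or $G_2$.
\end{proof}

Suppose $v\in V$ is orthogonal to no root of $Q$. An index $i$ is \emph{active} for $v$ on $Q$ if negating $\beta_i$ changes the sign of $(\beta,v)$ for some $\beta\in Q$. The sign of $(\beta,v)$ has the form $\operatorname{sign}\sum_i\pm|(\beta_i,v)|$, which gives two elementary properties.
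\begin{itemize}
\item[(T1)] The number of active indices is neither $0$ nor $2$.
\item[(T2)] If $i$ is active and $j$ is not, then $|(\beta_i,v)|>|(\beta_j,v)|$.
\end{itemize}
Note that $|(\beta_i,x)|=|\beta|\sqrt{q_i}\,h_i$ for $i\in[r]$.

Let $A(Q)$ and $B(Q,y)$ be the sets of active indices for $x$ and for a regular $y\in\fa$. Then $\infty\notin B(Q,y)$. Every root of $Q$ has the same projection to $\fa$ as some $\pm s_I\beta$. So (A3) is equivalent to
\begin{equation}\label{disjoint}
A(Q)\cap B(Q,y)\cap[r]=\varnothing\qquad\text{for all cubes $Q$ other than the $\{\pm\gamma_i\}$.}
\end{equation}
Let $m=\min\supp Q$. We say that $Q$ is
\begin{itemize}
\item \emph{rigid} if $B(Q,y)=\{m\}$ for all $y\in U$ and the sign of $(\beta_m,y)$ is constant on $U$;
\item \emph{free} if $A(Q)=\{\infty\}$;
\item \emph{pivoted} if $A(Q)=\{p\}$, where $p=\max\supp Q$ lies in $[r]$ and has $q_p=\frac14$, and $Q$ is not in a component of type $G_2$. We call $p$ the \emph{pivot}.
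\end{itemize}

\begin{lemma}\label{tri-lem}
Every cube is rigid, free or pivoted.
\end{lemma}

\begin{proof}
Write $A=A(Q)$ and $B=B(Q,y)$ for an arbitrary $y\in U$. By (A1) and (A2), a root lying in a single summand $V_i$ with $i\le r$ has constant sign on $U$. So $Q$ is rigid if $|\supp Q|=1$. More generally, $Q$ is rigid if $B=\{m\}$ for all $y\in U$ and $\beta_m$ is proportional to a root. Assume $|\supp Q|\ge2$.

Suppose $0\in A$, and choose $\beta\in Q$ with $\beta>0>\tau\beta$. Changing signs at indices in $[r]\setminus A$ preserves these inequalities, so (A2) applies to all the resulting roots. The indices in $(A\cap[r])\cup\{\infty\}$ are inactive for $y$. Hence $(\eta,y)>0$ for all $\eta\in Q$ with $\eta_0=\beta_0$, and $Q$ is rigid.

We may now assume that $0\notin A$ and $A\ne\{\infty\}$. Then $B$ is a nonempty subset of $\supp Q\setminus(A\cup\{\infty\})$. If $|A|\ge3$, then $Q$ has four weights equal to $\frac14$, so $\infty\notin\supp Q$ and $B$ consists of the one index outside $A$. This index is $m$ by (T2), and $Q$ is rigid by Lemma~\ref{weight-lem}(a). By (T1), it remains to treat $A=\{p\}$ with $p\in[r]$. The following cases are exhaustive by Lemma~\ref{weight-lem}.

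\emph{Case 1: $|\supp Q|=2$, and either $q_p=\frac12$ or $Q$ lies in a $G_2$ component.} (A cube in a $G_2$ component containing $\gamma_p$ has at most two indices in its support.) Write $\supp Q=\{j,p\}$. Then $B=\{j\}$ and $\beta_j$ is proportional to a root, so we need only show that $j<p$. This is clear if $j=0$, and follows from (T2) if $q_p\le q_j$. Otherwise $j\in[r]$ and $(q_j,q_p)=(\frac14,\frac34)$, and the $G_2$ component contains a second cube $Q'$ with these weights exchanged. Since $j$ is the active index for $y$ on $Q$, it is also the active index on $Q'$, where its weight is larger. Then $A(Q')=\{p\}$ by \eqref{disjoint}, and (T2) for $Q'$ gives $h_p>h_j$.

\emph{Case 2: $q_p=\frac14$ and $Q$ is not in a $G_2$ component.} By (T2), $p$ exceeds every other finite index in $\supp Q$. If $\infty\notin\supp Q$, then $Q$ is pivoted. Otherwise $q_\infty\ge\frac12$ and $B\ne\varnothing$ force $\supp Q=\{m,p,\infty\}$, with $q_m=\frac14$ and $B=\{m\}$. So $Q$ is rigid.

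\emph{Case 3: $q_p=\frac12$ and $|\supp Q|=3$.} The other two indices $i<j$ have weight $\frac14$ and so are finite. The vector $\beta_i+\beta_j$ is proportional to a root, whose cube has two weights equal to $\frac12$. That cube is rigid by the cases already treated. As $p\notin B$, the sign of $(\beta,y)$ is that of $(\beta_i+\beta_j,y)$. So $B=\{i\}$, and the sign of $(\beta_i,y)$ is constant on $U$. Finally $i<p$: if $i\ne0$, then $A=\{p\}$ gives $h_p/\sqrt2>(h_i+h_j)/2\ge h_i$. Thus $Q$ is rigid.
\end{proof}

Conditions (A1)--(A3) can be checked one cube at a time. They are vacuous on free cubes, and on a pivoted cube they say only that the pivot is inactive for $y$. Consequently a regular point lies in $U$ if and only if it has the prescribed signs on every rigid cube and the pivot is inactive on every pivoted cube.

For $0\le k\le r$ let $\fa_k=V_0\oplus\dots\oplus V_k$, so that $\fa_r=\fa$.

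\begin{lemma}\label{A2-lem}
Let $\beta$ lie in a pivoted cube with pivot $k+1$, and let $\bar\beta=\beta-\beta_{k+1}\in\fa_k$. The only roots whose projections to $\fa_k$ are nonzero multiples of $\bar\beta$ are $\pm\beta$ and $\pm s_{\gamma_{k+1}}\beta$.
\end{lemma}

\begin{proof}
Let $\eta$ be such a root, and let $q\in\{\frac14,\frac12,\frac34,1\}$ be the sum of its weights at indices at most $k$. The vector $2\bar\beta=\beta+s_{\gamma_{k+1}}\beta$ has squared length $3|\beta|^2$. So the integer $n=\langle2\bar\beta,\eta^\vee\rangle$ satisfies
\[n^2=3\cdot4q\cdot|\beta|^2/|\eta|^2.\]
Since $n\neq 0$, the roots $\eta$ and $\beta$ lie in the same component. It is not of type $G_2$, so $|\beta|^2/|\eta|^2\in\{\frac12,1,2\}$. Hence $3\mid n$, which forces $q=\frac34$. If $\eta_{k+1}=0$, then the squared cosine of the angle between $\beta$ and $\eta$ is $\frac9{16}$, which is impossible for roots. So $\eta$ has weight $\frac14$ at $k+1$, and is proportional to $\bar\beta\pm\beta_{k+1}$.
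\end{proof}

\subsection{Connectivity}

The root hyperplanes that do not contain $\fa_k$ divide it into open cones, which we call \emph{$k$-cells}. For a $k$-cell $F$, let $F^\sharp$ be the $r$-cell containing
\[v-\epsilon\gamma_{k+1}-\epsilon^2\gamma_{k+2}-\dots-\epsilon^{r-k}\gamma_r\qquad(v\in F,\ 0<\epsilon\ll1).\]
Put $w(F)=w_y$ for $y\in F^\sharp$, and call $F$ \emph{good} if $F^\sharp\subset U$. On $F^\sharp$, the conditions for rigid cubes with $m>k$ and for pivots $p>k$ hold automatically. So $F$ is good if and only if its points $v$ satisfy the following.
\begin{itemize}
\item[(i)] $(\beta_m,v)>\sum_{m<i\le k}|(\beta_i,v)|$ for each rigid cube with $m\le k$, where $\beta$ is a root of the cube that is positive on $U$.
\item[(ii)] $|(\beta_p,v)|<|(\beta-\beta_p,v)|$ for every root $\beta$ in a pivoted cube with pivot $p\le k$.
\end{itemize}

\begin{lemma}\label{wall-lem}
If two good $k$-cells $F$ and $F'$ share a facet, then $w(F)\sim w(F')$.
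\end{lemma}

\begin{proof}
Put $w=w(F)$ and $w'=w(F')$. These have equal length by \eqref{test}. We use downward induction on $k$. If $k=r$, then $w^{-1}F$ is the dominant chamber of the restricted root system. So $w'=wr_\alpha$ for some $\alpha$, and the elements are related by (M2).

Let $k<r$, and let $\Delta$ be the set of roots with different signs on $F^\sharp$ and $F'^\sharp$. These are the roots whose projections to $\fa_k$ are nonzero and normal to the common facet. The set $\Delta$ meets no rigid cube. It also meets no pivoted cube with pivot $p\le k$. Indeed, a root $\beta$ of such a cube changes sign together with $s_{\gamma_p}\beta$, and these are non-proportional vectors in $\fa_k$.

Suppose that some $\beta\in\Delta$ lies in a pivoted cube with pivot $k+1$. Put $\gamma=\gamma_{k+1}$ and $\beta'=s_\gamma\beta$. By Lemma~\ref{A2-lem}, $\Delta=\{\pm\beta,\pm\beta'\}$, so $w'=wst$ for simple reflections $s$ and $t$. The roots $\beta$ and $\beta'$ lie in $\fa$, have the same sign on $F^\sharp$, and meet at $60^\circ$. Hence the simple roots of $s$ and $t$ are negated by $\delta$ and span a system of type $A_2$, which $w$ maps to $\{\pm\beta,\pm\beta',\pm\gamma\}$. Exactly one of $\beta,\beta'$ is in $\Phi^+$, because the pivot is the only active index for $x$. So each of $N(w)$ and $N(w')$ contains $\gamma$ and exactly one other root of this $A_2$ system. If $v$ is the shortest element of $w\langle s,t\rangle$, it follows that $\{w,w'\}=\{vst,vts\}$. This is the move (M1).

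Suppose instead that there is no such $\beta$. Choose a generic point $v_0$ of the common facet. All root hyperplanes of $\fa_{k+1}$ through $v_0$ contain that facet, which has codimension two in $\fa_{k+1}$. The $(k+1)$-cells that have $v_0$ in their closure and on which $\gamma_{k+1}$ is negative therefore form a sequence $F_0,\dots,F_n$. Consecutive terms share a facet, and $F_0^\sharp=F^\sharp$ and $F_n^\sharp=F'^\sharp$. Every root outside $\Delta$ has the same sign on all the $F_i^\sharp$. Since $\Delta$ meets none of the cubes appearing in (i) and (ii) for $k+1$, every $F_i$ is good. The lemma follows by induction.
\end{proof}

\begin{proposition}\label{conn-prop}
Any two elements of $\cW(\tau,\Gamma)$ are equivalent under $\sim$.
\end{proposition}

\begin{proof}
Let $F$ be a good $k$-cell with $k\ge1$. Choose $v\in F$ and let $v'$ be its projection to $\fa_{k-1}$. For generic $v$, the point $v'$ lies in a $(k-1)$-cell $F'$, and the open segment from $v$ to $v'$ crosses the root hyperplanes of $\fa_k$ one at a time. Shrinking the component of $v$ in $V_k$ by a positive factor preserves (i) and (ii). So every cell met by the segment is good. The last of these has the same associated $r$-cell as $F'$. By Lemma~\ref{wall-lem}, $F'$ is good and $w(F)\sim w(F')$.

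Thus each element of $\cW(\tau,\Gamma)$ is equivalent to $w(F)$ for a good $0$-cell $F$. When $k=0$, condition (ii) is empty and (i) defines a convex set. A generic segment therefore joins any two good $0$-cells through good $0$-cells, and Lemma~\ref{wall-lem} applies once more.
\end{proof}

\subsection{Rank functions}

Put $\bar\beta=\beta-\beta_\infty$ for $\beta$ in a free cube, and $\bar\beta=\beta-\beta_p$ for $\beta$ in a pivoted cube with pivot $p$. Then $(\bar\beta,y)$ and $(\beta,y)$ have the same sign for $y\in U$. Let $\mathcal H$ be the set of hyperplanes $\bar\beta^\perp$ in $\fa$. For $y\in U$, define $\rank(w_y)$ to be the number of hyperplanes in $\mathcal H$ that separate $y$ from the point $y_0$ of Theorem~\ref{main2}.

\begin{proposition}\label{rank-prop}
Each move changes $\rank$ by exactly one, and $w_{y_0}$ is the only element of rank zero.
\end{proposition}

\begin{proof}
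By Lemma~\ref{tri-lem}, the position of $y\in U$ relative to $\mathcal H$ determines $w_y$. This gives the second claim.

The roots whose signs are changed by a move lie in free or pivoted cubes, and a pivoted root $\beta$ changes sign together with $s_{\gamma_p}\beta$. For (M2), the roots that change sign have proportional projections to $\fa$. So they all lie in free cubes and define the same hyperplane of $\mathcal H$. For (M1), exactly four roots change sign, and they lie in $\fa$. So they have the form $\pm\beta,\pm s_{\gamma_p}\beta$ with $\beta$ pivoted, and again define a single hyperplane.
\end{proof}

Orient each move toward the larger rank. Theorem~\ref{main2} now follows from Lemma~\ref{closed-lem} and Propositions~\ref{gen-prop}, \ref{conn-prop} and \ref{rank-prop}.

\begin{remark}
The orders constructed in \cite{M} for classical types have a unique minimal element. We have not proved this for the orientation above. Since the graph of moves is connected and bipartite, orienting its edges away from $w_{y_0}$ does give a graded poset with minimum $w_{y_0}$, whose rank function is graph distance.
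\end{remark}

\section{Exceptional types}\label{exc-sect}

Call a noncrossing set $\Gamma$ \emph{complete} if $\Phi^\tau\cap\Gamma^\perp=\varnothing$. The next result describes the orbits that play the role of the alternating clans in \cite[\S8]{HM}.

\begin{proposition}\label{alt-prop}
If $\chi=-1$ on every simple root of $\Phi^\tau$, then $\Sh(\cO)$ is the set of all complete noncrossing sets.
\end{proposition}

\begin{proof}
Since $\chi$ is multiplicative on sums of roots, the hypothesis says that $\chi=(-1)^{\hgt}$, where $\hgt$ is height in $\Psi=\Phi^\tau$. Let $\gamma$ be simple in $\Psi$, and let $\hgt'$ be height in $\Psi'=\Psi\cap\gamma^\perp$. By induction and the computation in Lemma~\ref{lift-lem}, it suffices to show, for positive $\eta\in\Psi'$, that $\hgt(\eta)-\hgt'(\eta)$ is odd exactly when $\eta-\gamma\in\Phi$.

This difference is half the sum of $\langle\eta,\beta^\vee\rangle$ over the positive roots $\beta\in\Psi\setminus\Psi'$. Modulo $2$, it is the sum of $\langle\eta,\beta^\vee\rangle$ over the quadruples $\{\pm\beta,\pm s_\gamma\beta\}$ in $\Psi\setminus(\Psi'\cup\{\pm\gamma\})$. The reflection $s_\eta$ permutes these quadruples and preserves the parity of their contributions. A fixed quadruple is orthogonal to $\eta$ or lies in the plane of $\gamma$ and $\eta$, so only this plane matters. In type $A_1\times A_1$ it contains no quadruple. In type $G_2$ it contains two, each with odd contribution. In type $B_2$ it contains one, whose contribution is odd exactly when $\eta$ is short, that is, when $\eta-\gamma$ is a root.
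\end{proof}

Let $\nu(\Phi)$ be the number of complete noncrossing sets for $\tau=1$. It is multiplicative over components. Each such set contains a simple root when $\Phi\ne\varnothing$, and any simple root that it contains can be listed first. By inclusion--exclusion,
\[\nu(\Phi)=\sum_I(-1)^{|I|-1}\nu(\Phi\cap I^\perp),\]
where $I$ runs over the nonempty sets of pairwise orthogonal simple roots. This gives $\nu(A_1)=1$, $\nu(A_3)=\nu(D_4)=\nu(G_2)=2$, $\nu(B_3)=\nu(C_3)=3$ and $\nu(A_5)=\nu(D_6)=5$, and then
\begin{align*}
\nu(F_4)&=4\cdot3-3=9,&\nu(E_7)&=7\cdot5-15\cdot2+(10+2)-2=15,\\
\nu(E_6)&=6\cdot5-10\cdot2+5=15,&\nu(E_8)&=8\cdot15-21\cdot5+21\cdot2-7=50.
\end{align*}
If $G$ is simply connected and $\tau=1$, then $\mu(1,\Gamma)$ is the index of $\ZZ\Gamma^\vee$ in its saturation in the coroot lattice. This can be read off from Gram determinants. For the closed orbit with $\tau=1$ and all simple roots noncompact, we obtain the following table.
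\begin{center}
\begin{tabular}{l|ccccc}
$G$&$G_2$&$F_4$&$E_6$&$E_7$&$E_8$\\\hline
Type of $K$&$A_1A_1$&$C_3A_1$&$A_5A_1$&$A_7$&$D_8$\\
$\codim\cO$&$4$&$14$&$20$&$35$&$64$\\
Number of shapes&$2$&$9$&$15$&$15$&$50$\\
Nonzero coefficients in \eqref{expansion}&$2$&$2,4,8$&$2$&$8$&$16$
\end{tabular}
\end{center}
Green and Xu \cite{GX} have studied a notion of noncrossing for maximal orthogonal sets of roots, and use it to give bases of certain Macdonald representations. In types $E_7$ and $E_8$ their bases also have $15$ and $50$ elements.

\section{Lattices}\label{lattice-sect}

Fix an involution $z\in S_n$, and identify permutations with their one-line words. The order $<_A$ is generated by the relations $\cdots cab\cdots\vartriangleleft_A\cdots bca\cdots$ for $a<b<c$. Write the cycles of $z$ as pairs $(a,b)$ with $a\le b=z(a)$. Let $0_A$ and $1_A$ be the words obtained by concatenating the words $ba$ (just $a$ if $a=b$) in increasing order of $a$ and of $b$, respectively. We use three known facts; see \cite{CJW,HMP} and \cite[\S3]{HM}.
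\begin{itemize}
\item[(F1)] $\cA(z)^{-1}=\{w:0_A\le_Aw\}=\{w:w\le_A1_A\}$.
\item[(F2)] Let $w\in\cA(z)^{-1}$. For each $2$-cycle $(a,b)$, the letter $b$ precedes $a$, and no $c$ with $a<c<b$ stands between them. If two cycles have $a<a'$ and $b<b'$, then $a$ and $b$ precede $a'$ and $b'$.
\item[(F3)] If $ba$ is a consecutive subword of some $w\in\cA(z)^{-1}$ and $a<b$, then $z(a)=b$.
\end{itemize}

Number the $2$-cycles $(a_1,b_1),\dots,(a_d,b_d)$ so that $b_i-a_i$ is weakly increasing. Give \emph{level} $i$ to the letters of the word $C_i=b_ia_i$, and level $0$ to the fixed points. Let $P_0$ consist of the increasing word of fixed points. Let $P_j$ be the set of words formed by inserting $C_j$ anywhere in a word of $P_{j-1}$. Order $P_j$ by the \emph{slides}
\[\cdots C_i\,c\cdots\ \longrightarrow\ \cdots c\,C_i\cdots\qquad(c\text{ a letter of level less than }i).\]
Slides preserve $P_j$. Each one increases by one the set of pairs $(i,c)$ for which $c$ has level less than $i$ and precedes $b_i$. So this is a graded partial order.

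The proof below builds joins fiber by fiber, in the spirit of the argument of Bj\"orner, Edelman and Ziegler for supersolvable arrangements \cite{BEZ}.

\begin{lemma}\label{join-lem}
Any two elements of $P_j$ have a join.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Write an element of $P_j$ as $(u,g)$, where $u\in P_{j-1}$ and $g$ letters precede $C_j$. The slides in $P_j$ are $(u,g)\to(u,g+1)$, together with $(u,g)\to(u',g)$ when $u\to u'$ is a slide in positions $k+1,k+2,k+3$ and $g\notin\{k+1,k+2\}$. Attach to such a slide $u\to u'$ the weakly increasing map that sends $k+1$ and $k+2$ to $k+3$ and fixes all other integers. Composing these maps along a saturated chain $\mathbf c$ in $P_{j-1}$ gives a map $\phi_{\mathbf c}$. Then $(u,g)\le(v,h)$ if and only if $\phi_{\mathbf c}(g)\le h$ for some saturated chain $\mathbf c$ from $u$ to $v$.

We claim that $\phi_{\mathbf c}$ depends only on the endpoints of $\mathbf c$. Consider distinct slides $u\to u'$ and $u\to u''$. If they involve disjoint positions, then they commute, and so do their maps. The result $t$ of performing both is $u'\vee u''$. Otherwise they overlap in a consecutive subword $C_iC_lc$, where $i>l$ and $c$ has level less than $l$. Let $t$ be obtained by replacing this subword by $cC_lC_i$. A chain from $u$ to $t$ can reverse only the pairs $(i,b_l)$, $(i,a_l)$, $(i,c)$ and $(l,c)$. So the interval $[u,t]$ consists of the two chains
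\begin{gather*}
C_iC_lc\to b_lC_ia_lc\to C_lC_ic\to C_lcC_i\to cC_lC_i,\\
C_iC_lc\to C_icC_l\to cC_iC_l\to cb_lC_ia_l\to cC_lC_i.
\end{gather*}
Hence $t=u'\vee u''$ again. The two chains give the same map: each sends the four gaps inside the subword to its right end and fixes the other gaps.

Now take two chains from $u$ to $v$ that begin with these two slides. Since $t\le v$, induction on the length lets us reroute both through $t$, with a common continuation to $v$, without changing their maps. The claim follows.

We thus have weakly increasing maps $\phi_{u,v}$ for $u\le v$, with $\phi_{v,v'}\circ\phi_{u,v}=\phi_{u,v'}$. Such maps commute with taking maxima. So the join of $(u,g)$ and $(u',g')$ is $\bigl(v,\max\{\phi_{u,v}(g),\phi_{u',v}(g')\}\bigr)$, where $v=u\vee u'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
The words $0_A$ and $1_A$ lie in $P_d$. Consider a relation $\cdots cab\cdots\vartriangleleft_A\cdots bca\cdots$ in $\cA(z)^{-1}$. By (F3), $ca=C_i$ for some $i$. The letter $b$ passes $C_i$ and satisfies $a_i<b<b_i$, so by (F2) its cycle is nested inside $(a_i,b_i)$ and has smaller level. The relation is therefore a slide. By (F1), $\cA(z)^{-1}$ is contained in the interval $[0_A,1_A]$ of $P_d$.

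Conversely, a slide within this interval moves some $C_i$ past a letter $c$ that lies on different sides of $C_i$ in $0_A$ and $1_A$. The two cycles are then nested. Since $c$ has smaller level, $a_i<c<b_i$, and the slide is a relation $\vartriangleleft_A$. So $(\cA(z)^{-1},<_A)$ is exactly the interval $[0_A,1_A]$ of $P_d$. By Lemma~\ref{join-lem} it is a finite poset with joins and a minimum, and hence a lattice.
\end{proof}

\end{document}
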